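# The minimum number of knots in a spatial graph is not computable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway and Gordon proved that every embedding of $K_7$ in space contains a knotted Hamiltonian cycle. We reduce Hilbert's tenth problem over $\mathbb Q$ to deciding which graphs have this property, and to computing the least number of knots in an embedding of a graph. By the recent negative solution of that problem, both tasks are algorithmically impossible. In particular, the finite list of excluded minors for "has an embedding with at most $k$ knots" cannot be computed from $k$. Using only Hilbert's tenth problem over $\mathbb Z$, we show that it is undecidable whether prescribed cycles of a graph can be unknotted simultaneously. On the positive side, we prove that intrinsic knotting is always detected by Vassiliev invariants of bounded order.

## 1. Introduction

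Graphs are finite and loopless, and embeddings are piecewise linear embeddings in $\mathbb R^3$. Let $\operatorname{mnk}(G)$ be the least number of knotted cycles in an embedding of $G$. The graph is *intrinsically knotted* if $\operatorname{mnk}(G)\ge1$. We write $a_2$ for the second coefficient of the Conway polynomial.

An embedding of $G$ induces an embedding of each minor, whose cycles correspond injectively to cycles of $G$ of the same knot type. So $\operatorname{mnk}$ is minor monotone. By Robertson and Seymour [RS], the class $\{G:\operatorname{mnk}(G)\le k\}$ has a finite set $\mathcal O_k$ of excluded minors and is recognizable in cubic time. This argument produces neither the set nor the algorithm. The case $k=0$ has been a standard example of such nonconstructivity since Fellows and Langston [FL].

### Previous results

- **Excluded minors.** Barsotti and Mattman [BM] and Lee, Kim, Lee and Oh [LKLO] determined the members of $\mathcal O_0$ with 21 edges. Mattman and Pavelescu [MP] now list 3028 graphs, although the minimality of many of them rests on unproved assumptions. The algorithm of Miller and Naimi [MiN] tests a sufficient condition for intrinsic knotting, based on $a_2$. Whether $a_2$ always detects intrinsic knotting is open; see [Nai, Question 1].
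- **Counting knots and Hamiltonian knots.** Following Conway and Gordon [CG], bounds are known for particular graphs and families [AMT, BBFHL, MoN]. Whether $K_{3,3,1,1}$ must contain a knotted Hamiltonian cycle is listed as open in [FMMNN].
- **Realization.** Which knot types can be prescribed on the cycles of a graph? This is known for special graphs, including $\theta$-graphs [Kin], $K_4$ [Yam], and $K_5$ and $K_{3,3}$ [TY].

The closest decision problems are solvable. They include unknot recognition [Hak], linkless embeddability [RST] and embeddability of 2-complexes in $\mathbb R^3$ [MSTW]. We know of no earlier undecidability result for knotting of graphs.

### New results

**Theorem 1.** *There is an algorithm that, given an integer polynomial $P$ in several variables, constructs simple graphs $H,H'$ and an integer $k$ such that the following are equivalent:*

1. *$P$ has no rational zero;*
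2. *every embedding of $H$ contains a knotted Hamiltonian cycle;*
3. *$\operatorname{mnk}(H')\ge k$.*

A 2026 preprint of OpenAI [OAI] proves that no algorithm decides whether an integer polynomial has a rational zero. We use that theorem only to deduce the next corollary.

**Corollary 2.**

- (a) *No algorithm decides whether every embedding of a given graph contains a knotted Hamiltonian cycle.*
- (b) *The function $\operatorname{mnk}$ is not computable, even to within a constant factor.*
- (c) *No algorithm computes $\mathcal O_k$ from $k$.*

Thus the nonconstructivity of the Graph Minor Theorem cannot be removed for knotting. Each single class is decidable, and we do not determine $\mathcal O_0$. But no method of finding the excluded minors can work for all $k$.

**Theorem 3.** *There is an algorithm that, given an integer polynomial $P$, constructs a graph $G$ and a set $\mathcal C$ of its cycles such that $G$ has an embedding with every cycle of $\mathcal C$ unknotted if and only if $P$ has an integer zero.*

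By the Davis–Putnam–Robinson–Matiyasevich theorem [Mat], the realization problem for a set of cycles is therefore undecidable, even when all prescribed knots are trivial.

Our last theorem identifies the obstructions to realization for every graph. Vassiliev invariants may take values in any abelian group, and $|\gamma|$ is the number of edges of $\gamma$.

**Theorem 4.** *Let $\mathcal C$ be a set of cycles of $G$. Orient each $\gamma\in\mathcal C$ and assign it an oriented knot $K_\gamma$. Some embedding realizes all the $K_\gamma$ if and only if there is an embedding $f$ such that, for each $\gamma\in\mathcal C$, the knots $f(\gamma)$ and $K_\gamma$ have the same Vassiliev invariants of order at most $|\gamma|-2$.*

*In particular, a graph on $n$ vertices is intrinsically knotted if and only if every embedding contains a cycle distinguished from the unknot by a Vassiliev invariant of order at most $n-2$. Here $n-2$ can also be replaced by a (non-explicit) absolute constant.*

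The proofs treat linking numbers as integer unknowns and use $a_2$ to multiply them. Section 2 shows how to remove all other obstructions to unknotting. Sections 3–5 encode polynomial equations by sets of cycles. Section 6 converts an arbitrary set of cycles through one edge into the Hamiltonian cycles of another graph.

## 2. Changing one knot at a time

A (simple) $C_k$-move replaces a trivial tangle of $k+1$ strings in a ball by a certain other tangle with the same endpoints. We use two facts.

- **(H1)** If any one string is deleted from both tangles, they become isotopic relative to the boundary [Hab].
- **(H2)** Two oriented knots are related by $C_k$-moves and isotopies if and only if they have the same Vassiliev invariants of order less than $k$ [Gou, Hab].

All knots have the same invariants of order at most 1. Two knots have the same invariants of order at most 2 exactly when they have the same $a_2$.

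The idea of placing the strings of a local move on chosen edges was used for small graphs in [TY].

**Lemma 5.** *Let $f$ be an embedding of $G$, let $\gamma$ be an oriented cycle, and let $S$ be a set of $n\ge2$ edges of $\gamma$. Suppose $K$ and $f(\gamma)$ have the same Vassiliev invariants of order at most $n-2$. Then $f$ can be changed so that $\gamma$ has knot type $K$, while every cycle not containing all of $S$ keeps its knot type. If $n\ge3$, all linking numbers are preserved.*

*Proof.* By (H2), it suffices to realize one $C_{n-1}$-move on $f(\gamma)$. The tangle to be replaced is trivial, so its ball is a regular neighbourhood of a star that meets the knot exactly in its $n$ leaves.

Sliding along the knot gives an ambient isotopy that preserves $f(\gamma)$ as a set and carries the leaves to interior points of the $n$ different edges of $S$. Apply it to the star and the ball, leaving the graph where it is. By general position, the star misses the rest of the graph. Shrink the ball to a thin neighbourhood of the star. It now meets $f(G)$ in exactly $n$ arcs, one on each edge of $S$.

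Perform the move in this ball. Its effect on the knot type of $\gamma$ is the required one. By (H1), it does not affect a cycle that misses an edge of $S$. If $n\ge3$, then (H1) shows that each pair of strings is unchanged up to isotopy, so linking numbers do not change. ∎

Thus three edges suffice to give a cycle any knot type. Four edges suffice to unknot a cycle with $a_2=0$.

*Proof of Theorem 4.* Necessity is clear. For sufficiency, apply Lemma 5 to each $\gamma\in\mathcal C$ in turn, with $S=E(\gamma)$. No other cycle contains $S$, so no other knot type changes.

Taking every $K_\gamma$ trivial gives the statement about intrinsic knotting. For the absolute constant, apply that statement to the finitely many graphs in $\mathcal O_0$. Every intrinsically knotted graph has one of them as a minor. ∎

## 3. Multiplying linking numbers

Fix an edge $e_0$ of $G$, directed from $s$ to $t$. Every cycle through $e_0$ is then oriented, and we base it at $s$.

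An *element* of $G$ is a vertex or an edge. The *trace* of a cycle through $e_0$ on a set $U$ of elements records which members of $U$ it contains, the order in which it meets them, and the directions in which it traverses those that are edges. A rational function on the set of cycles through $e_0$ is *local* if it is a sum of functions, each depending only on the trace on some set of at most three elements. Here "rational" means that the values lie in $\mathbb Q$.

The Polyak–Viro formula [PV] says that, for a diagram of a based oriented knot,

$$a_2=\sum_{(c,c')}\varepsilon(c)\,\varepsilon(c'). \tag{1}$$

Here $\varepsilon$ is the crossing sign, and the sum is over the pairs of crossings met in the order: over $c$, under $c'$, under $c$, over $c'$.

Fix a diagram of an embedding $f$ of $G$. Then (1) writes $a_2(f(\gamma))$ as a sum of *terms* indexed by ordered pairs of distinct crossings. A term is zero unless $\gamma$ meets its four crossing points in the stated order. Each term depends only on the trace of $\gamma$ on the edges containing these four points.

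A *switch* on $\gamma$ consists of a subpath $A$ of $\gamma-e_0$ and another path $A'$ with the same ends that is otherwise disjoint from $\gamma$. Its *loop* $L=A\cup A'$ is oriented against $\gamma$ along $A$. Switches are *disjoint* if their loops are vertex-disjoint. For a set $T$ of disjoint switches, $\gamma_T$ is the cycle obtained by replacing $A$ with $A'$ for each switch in $T$.

The next lemma is a signed form of the $D_4$ lemma of Foisy [Foi] and Taniyama–Yasuhara [TY].

**Lemma 6.** *Let $1,2,3,4$ be disjoint switches in this order on $\gamma$. Let $F(\delta)=a_2(f(\delta))-\lambda(\delta)$, where $\lambda$ is local. Then*

$$\sum_{T\subseteq\{1,2,3,4\}}(-1)^{|T|}F(\gamma_T)=\operatorname{lk}(L_1,L_3)\operatorname{lk}(L_2,L_4).$$

*Proof.* If $U$ contains no element of $L_i$, then switch $i$ does not change the trace on $U$. Any function of that trace has alternating sum zero. This disposes of $\lambda$, and of every term of (1) except those with one point on each of the four loops.

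In a remaining nonzero term, $c$ is a crossing of $L_1$ over $L_3$, and $c'$ is a crossing of $L_4$ over $L_2$. Each such pair occurs in exactly one $\gamma_T$. The orientation of $\gamma_T$ disagrees with that of the loops at $4-|T|$ of the four points. Hence the pair contributes $\varepsilon(c)\varepsilon(c')$ to the alternating sum, with signs computed from the orientations of the loops. Summing over $c$ and $c'$ gives the product of linking numbers. ∎

## 4. Encoding equations

A *sparse system* with parameter $\kappa$ is a finite set of equations of the forms

$$\text{(I)}\ \ z_iz_j=\kappa,\qquad \text{(II)}\ \ z_iz_j=z_kz_l,\qquad \text{(III)}\ \ z_iz_j=z_kz_l+z_pz_q,$$

such that the unknowns within an equation are distinct, and two equations share at most one unknown.

**Lemma 7.** *From an integer polynomial $P$ one can construct a sparse system $\Sigma_P$ with these properties.*

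- (a) *If $P$ has an integer zero, then $\Sigma_P$ has an integer solution for every $\kappa\in\mathbb Z$.*
- (b) *If $\Sigma_P$ has an integer solution for some $\kappa\ne0$, then $P$ has a rational zero. If $\kappa=1$, then $P$ has an integer zero.*

*Proof.* By naming intermediate values, rewrite $P=0$ as $x_0=1$ together with equations $x_i=x_j+x_k$ and $x_i=x_jx_k$. This rewriting is valid over both $\mathbb Z$ and $\mathbb Q$. Introduce unknowns $X_i,Y_i$ and write

$$X_iY_0=X_0Y_i,\qquad X_iY_0=X_jY_0+X_kY_0,\qquad X_iY_0=X_jY_k \tag{2}$$

for each index, each addition and each multiplication, respectively. Add unknowns $X_*,Y_*$ and the equations

$$X_*Y_*=\kappa,\qquad X_0Y_*=\kappa,\qquad X_*Y_0=\kappa.$$

To make the system sparse, replace each occurrence of an $X_i$ in (2) by a fresh unknown $X$. With fresh $Y',Y''$, add

$$X_*Y'=\kappa,\qquad X_*Y''=\kappa,\qquad XY'=X_iY''.$$

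Treat each occurrence of a $Y_i$ in (2) symmetrically. The resulting system is sparse.

For (a), put $X_i=\kappa x_i$, $Y_i=x_i$, $X_*=\kappa$ and $Y_*=1$. Put $X=X_i$ and $Y'=Y''=Y_*$, and symmetrically for the other fresh unknowns.

For (b), the added equations force $X_0=X_*\ne0$ and $Y_0=Y_*\ne0$. They also force each replacement to equal the unknown it replaced. So (2) holds, and $x_i=X_i/X_0=Y_i/Y_0$ solves the original equations. If $\kappa=1$, then $X_0=\pm1$, so the $x_i$ are integers. ∎

### Attaching a system to a cycle

Let $\Sigma$ be a sparse system in $z_1,\dots,z_N$, and let $\gamma$ be a cycle through $e_0$. Subdivide an edge of $\gamma-e_0$, and add new edges parallel to pairwise disjoint edges of the subdivision. In this way create disjoint switches $1,\dots,2N$, in this order. Create one further switch $g=g_E$ for each equation $E$ of type II or III. We identify each switch with its new edge.

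Put $Q_{ij}=\{i,j,i+N,j+N\}$. The *cube* with *base* $B$ and directions $Q$ is

$$[B;Q]=\{B\cup T:T\subseteq Q\}.$$

Assign cubes to the equations as follows.

| Equation | Cubes |
|---|---|
| $z_iz_j=\kappa$ | $[\emptyset;Q_{ij}]$ |
| $z_iz_j=z_kz_l$ | $[\{g\};Q_{ij}]$, $[\{g\};Q_{kl}]$ |
| $z_iz_j=z_kz_l+z_pz_q$ | $[\{g\};Q_{ij}]$, $[\{g\};Q_{kl}]$, $[\{g,k\};Q_{pq}]$ |

Let $\mathcal A(\gamma)$ be the set of cycles $\gamma_W$ such that $W$ belongs to one of these cubes and is not the base of any of them.

**Lemma 8.**

- (a) *Let $f$ embed the enlarged graph, and let $F=a_2\circ f-\lambda$ with $\lambda$ local. If $F$ vanishes on $\mathcal A(\gamma)$, then $\Sigma$ has an integer solution with $\kappa=F(\gamma)$.*
- (b) *Let $f$ embed the original graph, and suppose $\Sigma$ has an integer solution with $\kappa=a_2(f(\gamma))$. Then the enlarged graph has an embedding in which all cycles of $\mathcal A(\gamma)$ are unknotted and all cycles of the original graph keep their knot types.*

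*Proof.* (a) Put $z_i=\operatorname{lk}(L_i,L_{i+N})$, and apply Lemma 6 to each cube. An equation of type I gives $z_iz_j=F(\gamma)$. One of type II gives $z_iz_j=F(\gamma_{\{g\}})=z_kz_l$. One of type III gives

$$z_iz_j=F(\gamma_{\{g\}}),\qquad z_kz_l=F(\gamma_{\{g\}})-F(\gamma_{\{g,k\}}),\qquad z_pz_q=F(\gamma_{\{g,k\}}).$$

So all equations hold.

(b) Let $z$ be a solution. Embed the new edges, adding clasps between edges $i$ and $i+N$ so that $\operatorname{lk}(L_i,L_{i+N})=z_i$.

We assign a target knot to each nonempty set $W$ occurring in a cube. For a base $\{g\}$, choose a knot with $a_2=z_iz_j$. For a base $\{g,k\}$, choose one with $a_2=z_pz_q$. Connected sums of trefoils or figure-eight knots provide these. Every other target is the unknot.

We realize the targets one at a time. Each $W$ receives a *key*, a nonempty subset of $W$, as follows.

1. First treat the sets from equations of type I, in order of increasing size. The key of $W$ is $W$.
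2. Then treat the other equations one at a time. For each, begin with $\{g\}$, whose key is $\{g\}$. Take its cubes in the order of the table. Within a cube, treat the sets $W=B\cup T$ with $T\ne\emptyset$ in order of increasing $|T|$. The key is $T\cup\{g\}$ if $|T|\le2$, and $T$ if $|T|\ge3$.

*No key is contained in an earlier set.* This is clear in step 1. In step 2, a key contains either $g_E$ or switches belonging to two different unknowns of $E$. By sparseness, it lies in no set from another equation. Within $E$, the sets of earlier cubes are disjoint from $T$. An earlier set $B\cup T'$ of the same cube has $|T'|\le|T|$ and $T'\ne T$, so it does not contain $T$.

Therefore, if we apply Lemma 5 to $\gamma_W$ with $S$ containing the key, no earlier cycle changes its knot type. Nor does any cycle of the original graph, since a key consists of new edges.

If the key has at most three edges, enlarge it to a set $S$ of three edges of $\gamma_W$ and realize the target. If the key has four edges, then $W$ is the top of its cube. The other fifteen cycles of that cube already have their intended values of $a_2$. Lemma 6 and the corresponding equation of $\Sigma$ give $a_2=0$ for $\gamma_W$. So Lemma 5 unknots it, with $S$ equal to the key. Linking numbers are preserved throughout. ∎

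## 5. Proof of Theorem 3

We need to force $\kappa=1$.

**Lemma 9.** *There is a Hamiltonian cycle $\gamma$ of $K_7$ and an embedding in which every other cycle is unknotted. In every such embedding, $\gamma$ has $a_2=1$.*

*Proof.* Existence is well known; here is a short verification. Consider the triangular lattice on $\mathbb Z^2$ with steps $\pm(1,0)$, $\pm(0,1)$ and $\pm(-1,1)$. Its quotient by the lattice spanned by $u=(1,2)$ and $v=(-3,1)$ is $K_7$ on a torus. Embed this torus standardly, with $u$ and $v$ as meridian and longitude.

A cycle of class $pu+qv=(p-3q,\,2p+q)$ is knotted only if $p,q$ are coprime and $|p|,|q|\ge2$. A cycle has at most seven steps, so $|p-3q|\le7$ and $|2p+q|\le7$. This leaves only $(p,q)=\pm(2,3)$, with displacement $\pm(-7,7)$. Exactly one cycle $\gamma$ has this displacement, and it is Hamiltonian.

For the second statement, let $\sigma_r$ be the sum of $a_2$ over all $r$-cycles. Let $\Lambda$ be the sum of $\operatorname{lk}^2$ over all pairs of disjoint triangles. By [Nik] and [MoN, Theorem 1.3], every embedding satisfies

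$$2\sigma_6-2\sigma_5=\Lambda-1\ \text{ for }K_6,\qquad \sigma_7-2\sigma_5=\Lambda-6\ \text{ for }K_7.$$

Suppose all cycles other than $\gamma$ are unknotted. Each of the seven copies of $K_6$ has $\Lambda=1$, so $K_7$ has $\Lambda=7$. Hence $\sigma_7=1$, and $\gamma$ has $a_2=1$. ∎

Choose $e_0$ on $\gamma$ and attach $\Sigma_P$ to $\gamma$. Let $\mathcal C$ consist of $\mathcal A(\gamma)$ and all cycles of $K_7$ other than $\gamma$.

If $P$ has an integer zero, Lemmas 9, 7(a) and 8(b) give an embedding in which all of $\mathcal C$ is unknotted. Conversely, in any such embedding $\gamma$ has $a_2=1$. Lemma 8(a), with $\lambda=0$, and Lemma 7(b) then give an integer zero of $P$. ∎

## 6. From prescribed cycles to Hamiltonian cycles

**Proposition 10.** *Given a graph $G$ and a set $\mathcal C$ of cycles through $e_0$, one can construct a simple graph $H$ with these properties.*

- (a) *If $G$ has an embedding with all cycles of $\mathcal C$ unknotted, then $H$ has an embedding with all Hamiltonian cycles unknotted.*
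- (b) *If $H$ has an embedding with all Hamiltonian cycles unknotted, then $G$ has an embedding $f$ such that $a_2\circ f$ agrees on $\mathcal C$ with a local function.*

We will replace $e_0$ by a gadget that certifies that the rest of the cycle belongs to $\mathcal C$. The danger is that the gadget could be embedded so as to cancel the knotting of the cycle it certifies. However, each term of (1) sees only four points. We therefore use a randomized certificate, any four pieces of which reveal very little. This use of secret sharing is borrowed from cryptography; compare [ISW].

### Step 1: the certificate

Let $\Omega$ be the set of elements of $G$, and let $\chi_\gamma\in\mathbb F_2^\Omega$ be the incidence vector of a cycle. The polynomial

$$\Phi(b)=\sum_{\gamma\in\mathcal C}\ \prod_{\omega\in\Omega}\bigl(b_\omega+\chi_\gamma(\omega)+1\bigr)$$

over $\mathbb F_2$ equals 1 exactly when $b=\chi_\gamma$ for some $\gamma\in\mathcal C$.

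Write $[5]=\{1,\dots,5\}$. Given bits $r_{\omega,i}$ for $\omega\in\Omega$ and $i\in[5]$, put $b_\omega=\sum_i r_{\omega,i}$. For $I\in[5]^\Omega$, put $r_I=(r_{\omega,I(\omega)})_{\omega\in\Omega}$. Since 5 is odd, $b_\omega+c=\sum_i(r_{\omega,i}+c)$ for every constant $c$. Expanding the products gives

$$\Phi(b)=\sum_I\Phi(r_I). \tag{3}$$

A *certificate* consists of bits $r_{\omega,i}$ and a matrix of bits $m_{I,j}$, for $I\in[5]^\Omega$ and $j\in[5]$, such that

$$\sum_j m_{I,j}=\Phi(r_I)\ \text{ for every }I,\qquad \sum_I m_{I,j}=1\ \text{ for every }j. \tag{4}$$

A matrix over $\mathbb F_2$ with prescribed row and column sums exists exactly when the two totals agree. In that case, the entries outside any one row and any one column can be chosen freely, and they determine the rest. By (3), the bits $r$ therefore extend to a certificate exactly when $b=\chi_\gamma$ for some $\gamma\in\mathcal C$. We then call it a certificate *for* $\gamma$.

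Group the bits into overlapping *blocks*:

- the *element block* of $\omega$ consists of $r_{\omega,1},\dots,r_{\omega,5}$;
- the *row block* of $I$ consists of $r_I$ and row $I$ of $m$;
- the *column block* of $j$ consists of column $j$ of $m$.

A *state* of a block is an assignment to its bits that satisfies the block's equation in (4), if it has one.

**Lemma 11.** *Fix at most four blocks, and let $U$ be the set of elements whose blocks are among them. For a uniformly random certificate for $\gamma\in\mathcal C$, the joint distribution of the states of these blocks depends only on $\chi_\gamma|_U$.*

*Proof.* Choose a row and a column whose blocks are not among the given ones. A uniform certificate is generated by two independent kinds of choices. For each $\omega$, choose five uniform bits with sum $\chi_\gamma(\omega)$. Also choose uniform entries of $m$ outside the selected row and column.

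By (4), the given states are fixed functions of these free entries, of the bits $r_{\omega,i}$ with $\omega\in U$, and of at most four of the five bits $r_{\omega,i}$ for each $\omega\notin U$. Any four of those five bits are independent and uniform, whatever their prescribed total. ∎

Next we express certificates by *clauses*, each saying that exactly one of a set of Boolean variables is true. Take one variable for each state of each block, and a variable $b_\omega$ for each element. The clauses are:

- for each block, all its states;
- for each bit and each ordered pair of distinct blocks containing it, the states of the first in which the bit is 0, together with the states of the second in which it is 1;
- for each $\omega$, the variable $b_\omega$ together with the states of its element block that have sum 0.

These clauses select one state per block, make the states agree on shared bits, and define $b_\omega$. So their solutions correspond bijectively to certificates. *The value of each variable is determined by the state of a single block.*

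### Step 2: the graph

Form $\widehat G$ from $G-e_0$ by adding the following *chain* from $s$ to $t$. Take new vertices $p_0,\dots,p_M$ and edges $sp_0$ and $p_Mt$. The $h$-th *cell* has two new vertices $y_h,y'_h$, each joined to both $p_{h-1}$ and $p_h$. Call all edges added so far *connectors*. Finally, join $y_h$ to $y'_h$ by parallel edges called *options*. The cells are:

- one for each Boolean variable $\xi$, with options $\xi^+$ and $\xi^-$;
- one for each clause, with one option for each variable in the clause;
- one for each vertex $v$ of $G$, with options $v^+$ and $v^-$.

Form $G'$ from $\widehat G$ by identifying the midpoint of each $v^-$ with $v$. Specify the following *exclusive pairs* of edges of $G'$:

- each clause option for $\xi$ is paired with $\xi^-$;
- each edge $e$ of $G-e_0$ is paired with $b_e^-$;
- each of the two halves of $v^-$ is paired with $b_v^+$.

Call a Hamiltonian cycle of $G'$ *admissible* if it uses exactly one edge of each exclusive pair.

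An admissible cycle uses both halves of $v^-$ or neither, so it lifts to a cycle of $\widehat G$ through all vertices of the chain. Since $p_1$ is a cut vertex of the chain, this cycle must cross the chain once from end to end. In each cell it uses exactly one option, in one of two directions.

Declare $\xi$ true when $\xi^+$ is used. A clause option for $\xi$ is used exactly when $\xi$ is true, so all clauses hold. We obtain a certificate $w$ for some $\gamma\in\mathcal C$. The part of the cycle in $G-e_0$ is $\gamma-e_0$, and $v^-$ is used exactly when $v\notin\gamma$.

Conversely, a certificate $w$ and a choice $d$ of direction in every cell determine a cycle $\Gamma(w,d)$ of $\widehat G$ whose image in $G'$ is admissible. Thus the admissible cycles are exactly the images of the $\Gamma(w,d)$. Whether a given option is used depends on the state of one block, which we say *governs* it.

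We enforce admissibility with the exclusive-or ladder of Garey, Johnson and Tarjan [GJT]. For each exclusive pair, subdivide one edge by consecutive vertices $\alpha_1,\dots,\alpha_4$ and the other by consecutive vertices $\beta_1,\dots,\beta_4$. Join $\alpha_i$ to $\beta_i$ by a path of length two, called a *rung*. Different ladders use disjoint parts of an edge. The resulting graph $H$ is simple.

A Hamiltonian cycle of $H$ contains every rung. Along each subdivided edge it therefore uses alternate segments. Call the edge *on* if its two end segments are used, and *off* otherwise. If both edges of a pair are on, rungs 2 and 3 close up into a 6-cycle. If both are off, rungs 1 and 2 do. Both cases are impossible, so exactly one edge is on, and the cycle follows that edge while zigzagging through the four rungs.

Conversely, inserting these zigzags into an admissible cycle gives a Hamiltonian cycle of $H$. Hence the Hamiltonian cycles of $H$ correspond bijectively to the cycles $\Gamma(w,d)$.

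**Lemma 12.** *For every embedding of either $H$ or $\widehat G$, there is an embedding of the other in which corresponding cycles have the same knot types.*

*Proof.* Map $\widehat G$ to $H$ by passing to $G'$ and sending each edge to its zigzag path. This map is injective on each $\Gamma(w,d)$. Compose it with an embedding of $H$, and perturb the result into general position. We obtain an embedding of $\widehat G$. A sufficiently small perturbation of the vertices of an embedded polygon preserves its knot type.

Conversely, start with an embedding of $\widehat G$. Pull the midpoint of each $v^-$ to $v$ along an arc. Choose these arcs disjoint from one another and, except at their ends, from the graph. This embeds $G'$ and changes each $\Gamma(w,d)$ by an isotopy, since no such cycle contains both $v$ and $v^-$.

Now join the two edges of each exclusive pair by a thin band, with all bands disjoint and otherwise missing the graph. Draw the rungs in the band. An admissible cycle uses only one of the two edges, and inserting the zigzag is an isotopy across that band. ∎

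### Step 3: proof of Proposition 10

(a) The chain is planar with its ends on the outer face. Draw it in a thin strip along the embedded edge $e_0$. If $w$ is a certificate for $\gamma$, then $\Gamma(w,d)$ has the knot type of $\gamma$. Apply Lemma 12.

(b) By Lemma 12, there is an embedding of $\widehat G$ in which every $\Gamma(w,d)$ is unknotted. Fix a diagram of it. Define an embedding $f$ of $G$ by using one fixed path through the chain as $e_0$.

Let $\gamma\in\mathcal C$. Choose a certificate $w$ for $\gamma$ and directions $d$ uniformly and independently. Apply (1) to $\Gamma(w,d)$, based at $s$, and take expectations:

$$0=\sum_\tau \mathbb E\,\tau(\Gamma(w,d)). \tag{5}$$

The sum is over the terms $\tau$ of the diagram.

Fix a term. To each of its four points associate at most one element of $G$. A point on an edge $e$ of $G-e_0$ gives $e$. A point on an option governed by the element block of $\omega$ gives $\omega$. All other points give nothing. Let $U$ be the set of elements obtained.

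The value $\tau(\Gamma(w,d))$ is determined by the trace of $\gamma$ on $U$, by $d$, and by the states of the at most four governing blocks. By Lemma 11, its expectation depends only on the trace of $\gamma$ on $U$. There are three cases.

1. **$|U|\le3$.** The expectation is the restriction to $\mathcal C$ of a local function.
2. **$|U|=4$, and some point lies on an option.** Then the four points lie on four different edges, none of them a connector. If two lie on options of the same cell, $\tau$ is always zero. Otherwise, reverse the direction of a cell containing one of the points. This preserves the presence and order of the four points, and changes the sign of exactly one of the two crossings. So the expectation is zero.
3. **The points lie on four different edges of $G-e_0$.** Then $\tau(\Gamma(w,d))$ equals the corresponding term of $a_2(f(\gamma))$.

By (5), the sum of the terms in case 3 agrees on $\mathcal C$ with a local function. Every other term of $a_2(f(\gamma))$ involves at most three edges besides $e_0$. Since $e_0$ is always traversed first and in the same direction, those terms are local too. This proves (b). ∎

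## 7. Proofs of Theorem 1 and Corollary 2

Let $P^h(w,x)=w^{\deg P}P(x/w)$ be the homogenization of $P$, and put

$$R=P^h(w,x)^2+\bigl(w-1-y_1^2-y_2^2-y_3^2-y_4^2\bigr)^2.$$

If $P$ has a rational zero, then $R$ has an integer zero, by clearing denominators and applying Lagrange's four-square theorem. If $R$ has a rational zero, then $w\ge1$, so $P$ has a rational zero.

Choose an edge $e_0=st$ of $K_{14}$. Attach a copy of $\Sigma_R$ to every cycle $\gamma$ of $K_{14}$ through $e_0$, using disjoint switches for different copies. Let $G$ be the resulting graph, and put $\mathcal C=\bigcup_\gamma\mathcal A(\gamma)$. Let $H$ be given by Proposition 10.

**Suppose $P$ has a rational zero.** By Lemma 7(a), $\Sigma_R$ has an integer solution for every integer $\kappa$. Start with any embedding of $K_{14}$, and apply Lemma 8(b) to each $\gamma$ in turn. Each application preserves the knot types of all cycles already present. So all of $\mathcal C$ can be unknotted. By Proposition 10(a), $H$ has an embedding with no knotted Hamiltonian cycle.

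**Suppose $H$ has such an embedding.** By Proposition 10(b), there are an embedding $f$ of $G$ and a local function $\lambda$ such that $F=a_2\circ f-\lambda$ vanishes on $\mathcal C$.

Split the twelve vertices of $K_{14}$ other than $s,t$ into two sets of six. Every embedded $K_6$ contains two disjoint triangles with odd linking number [CG]. Choose such triangles $L_1,L_3$ in the first set and $L_2,L_4$ in the second.

Since $K_{14}$ is complete, there is a cycle that traverses $e_0$ and then one edge of each of $L_1,L_2,L_3,L_4$, in this order, with no other vertices. The four triangles are the loops of disjoint switches on it. By Lemma 6, an alternating sum of sixteen values of $F$ is odd. Hence $F(\gamma)\ne0$ for some cycle $\gamma$ of $K_{14}$ through $e_0$.

Lemma 8(a) gives an integer solution of $\Sigma_R$ with $\kappa=F(\gamma)\ne0$. By Lemma 7(b), $R$ has a rational zero, and therefore so does $P$. This proves that statements 1 and 2 of Theorem 1 are equivalent.

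**Counting knots.** Let $H$ have $n$ vertices and $c$ cycles. Form $H_m$ by replacing each edge with $m$ parallel paths of length two.

Suppose $H$ has an embedding with no knotted Hamiltonian cycle. Draw each family of parallel paths in a thin strip. A cycle within one strip is unknotted. Every other cycle of $H_m$ lies over a cycle of $H$ of the same knot type, and a cycle of length $\ell$ has $m^\ell$ lifts. Hence

$$\operatorname{mnk}(H_m)\le c\,m^{n-1}. \tag{6}$$

Suppose instead that every embedding of $H$ has a knotted Hamiltonian cycle. In any embedding of $H_m$, choose one path over each edge uniformly and independently. The chosen copy of $H$ always contains a knotted Hamiltonian cycle. A given lift of a Hamiltonian cycle is chosen with probability $m^{-n}$. Hence

$$\operatorname{mnk}(H_m)\ge m^n. \tag{7}$$

Taking $m=c+1$, $H'=H_m$ and $k=m^n$ completes the proof of Theorem 1. ∎

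*Proof of Corollary 2.* Part (a) follows from Theorem 1 and [OAI]. The ratio between the bounds (7) and (6) can be made larger than any given constant by increasing $m$. So a constant-factor approximation to $\operatorname{mnk}$ would decide the problem in (a), which proves (b).

Finally, suppose $\mathcal O_k$ were computable from $k$. Then we could compute $\operatorname{mnk}(G)$ as the least $k$ for which $G$ has no minor in $\mathcal O_k$. This contradicts (b). ∎

## References

- [AMT] L. Abrams, B. Mellor, L. Trott, *Counting links and knots in complete graphs*, Tokyo J. Math. 36 (2013).
- [BBFHL] P. Blain, G. Bowlin, J. Foisy, J. Hendricks, J. LaCombe, *Knotted Hamiltonian cycles in spatial embeddings of complete graphs*, New York J. Math. 13 (2007).
- [BM] J. Barsotti, T. W. Mattman, *Intrinsically knotted graphs with 21 edges*, arXiv:1303.6911.
- [CG] J. H. Conway, C. McA. Gordon, *Knots and links in spatial graphs*, J. Graph Theory 7 (1983).
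- [FL] M. R. Fellows, M. A. Langston, *Nonconstructive tools for proving polynomial-time decidability*, J. ACM 35 (1988).
- [FMMNN] E. Flapan, T. W. Mattman, B. Mellor, R. Naimi, R. Nikkuni, *Recent developments in spatial graph theory*, arXiv:1602.08122.
- [Foi] J. Foisy, *Intrinsically knotted graphs*, J. Graph Theory 39 (2002).
- [GJT] M. R. Garey, D. S. Johnson, R. E. Tarjan, *The planar Hamiltonian circuit problem is NP-complete*, SIAM J. Comput. 5 (1976).
- [Gou] M. N. Goussarov, *Variations of knotted graphs. The geometric technique of $n$-equivalence*, St. Petersburg Math. J. 12 (2001).
- [Hab] K. Habiro, *Claspers and finite type invariants of links*, Geom. Topol. 4 (2000).
- [Hak] W. Haken, *Theorie der Normalflächen*, Acta Math. 105 (1961).
- [ISW] Y. Ishai, A. Sahai, D. Wagner, *Private circuits: securing hardware against probing attacks*, CRYPTO 2003.
- [Kin] S. Kinoshita, *On $\theta_n$-curves in $\mathbb R^3$ and their constituent knots*, in Topology and Computer Science, 1987.
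- [LKLO] M. Lee, H. Kim, H. J. Lee, S. Oh, *Exactly fourteen intrinsically knotted graphs have 21 edges*, Algebr. Geom. Topol. 15 (2015).
- [Mat] Yu. Matiyasevich, *Hilbert's Tenth Problem*, MIT Press, 1993.
- [MiN] J. Miller, R. Naimi, *An algorithm for detecting intrinsically knotted graphs*, arXiv:1109.1030.
- [MoN] H. Morishita, R. Nikkuni, *Generalizations of the Conway–Gordon theorems and intrinsic knotting on complete graphs*, J. Math. Soc. Japan 71 (2019); arXiv:1807.02805.
- [MP] T. W. Mattman, A. Pavelescu, *Three thousand obstructions to knotless embedding*, arXiv:2607.01414.
- [MSTW] J. Matoušek, E. Sedgwick, M. Tancer, U. Wagner, *Embeddability in the 3-sphere is decidable*, J. ACM 65 (2018).
- [Nai] R. Naimi, *A brief survey on intrinsically knotted and linked graphs*, arXiv:2006.07342.
- [Nik] R. Nikkuni, *A refinement of the Conway–Gordon theorems*, Topology Appl. 156 (2009).
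- [OAI] OpenAI, *Hilbert's tenth problem over the rational numbers*, preprint, 2026. See also the refinement *27 unknowns for Hilbert's tenth problem over the rationals*, arXiv:2610.20691.
- [PV] M. Polyak, O. Viro, *On the Casson knot invariant*, J. Knot Theory Ramifications 10 (2001).
- [RS] N. Robertson, P. D. Seymour, *Graph minors XIII* and *XX*, J. Combin. Theory Ser. B 63 (1995) and 92 (2004).
- [RST] N. Robertson, P. D. Seymour, R. Thomas, *Sachs' linkless embedding conjecture*, J. Combin. Theory Ser. B 64 (1995).
- [TY] K. Taniyama, A. Yasuhara, *Realization of knots and links in a spatial graph*, Topology Appl. 112 (2001).
- [Yam] M. Yamamoto, *Knots in spatial embeddings of the complete graph on four vertices*, Topology Appl. 36 (1990).
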